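\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\T}{{\rm T}}
\newcommand{\Lo}{{\rm L}}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}

\title{Optimal Gauge for Localised Atoms in non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localising the polarisation of an atom removes its direct interactions with other atoms, but generates a transverse self-energy. We determine the exact trade-off between localisation and self-energy over all gauges, without the electric dipole approximation. Any gauge that removes the direct interaction at all separations $R\geq 2b$ has a mean self-energy of at least $d^2/(4\pi b^3)$, where $d$ is the dipole moment. We construct a gauge that attains this bound at dipole order and is optimal among isotropic gauges at every multipole order. For $b$ large compared with the atom, each term that it adds to the Coulomb gauge Hamiltonian is separately weak, even with a relativistic cut-off. For many atoms in an arbitrary arrangement, we prove that no gauge makes both the self-energy and the direct interactions weak at Dicke criticality.
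\end{abstract}

\maketitle

\section{Introduction}

In non-relativistic quantum electrodynamics (nrQED) the choice of gauge decides how much of the electric field is counted as part of an atom \cite{CT,Craig,StokesRMP}. The Coulomb gauge assigns to each atom its electrostatic field, so distant atoms interact directly. The multipolar gauge \cite{PZ,Woolley71} adds a transverse polarisation that cancels this field outside the atom, after which separated atoms interact only through photons. The price is the energy of the added polarisation, the ``$P^2$'' self-energy, which diverges for the usual line polarisation \cite{Woolley20}.

Vukics, Grie{\ss}er and Domokos made this energy finite at dipole order by means of a Lorentzian form factor. They asked that the polarisation be localised and that its self-energy be weak \cite{Vukics}, and later allowed a general radial form factor \cite{Griesser}. Miglietta had fixed such a form factor variationally in terms of atomic ground-state properties \cite{Miglietta}. Recently, Chivers-White and Stokes formulated regularised nrQED in an arbitrary gauge and found the Lorentzian self-energy without the electric dipole approximation (EDA) \cite{CWS}. Their central finding is a trade-off. A cut-off low enough to make the individual multipolar interaction terms weak restores direct interactions over many Bohr radii. These works concern particular families of gauges, so they leave open how much of the trade-off is unavoidable and which gauge is best.

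In this work, we answer both questions. We obtain the exact trade-off between self-energy and localisation over all gauges (Sec.~\ref{sec:gauge}). Its fully localised endpoint is a gauge with no direct interactions at any multipole order, and we bound each of its additional interaction terms (Sec.~\ref{sec:single}). We then show that this gauge is optimal even if localisation is not required and only the direct interaction must vanish (Sec.~\ref{sec:two}). At the separation adopted in Ref.~\cite{CWS} for suppressing that interaction, its dipolar self-energy is smaller than the Lorentzian one by a factor of about $21$. Finally, we derive a many-atom trade-off and apply it to Dicke criticality (Sec.~\ref{sec:many}).

\section{Arbitrary gauge self-energy and localisation}\label{sec:gauge}

\subsection{Hamiltonian}

We use the model of Ref.~\cite{CWS}. Hydrogen nuclei are fixed at ${\bf R}_n$, and distinguishable electrons of charge $q$ and mass $m_e$ lie at ${\bf R}_n+{\bf r}_n$. We set $\hbar=c=\epsilon_0=1$ and write $\alpha=q^2/4\pi$, $a_0=1/(\alpha m_e)$, $E_h=\alpha^2m_e$ and ${\bf d}=q{\bf r}$. For real fields $({\bf V},{\bf W})=\int d^3x\,{\bf V}\cdot{\bf W}$ and $\|{\bf V}\|^2=({\bf V},{\bf V})$. Fourier transforms are $\tilde{\bf V}({\bf k})=\int d^3x\,e^{-i{\bf k}\cdot{\bf x}}{\bf V}({\bf x})$.

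An atom at the origin has the charge density
\begin{align}
\rho({\bf x};{\bf r})=q[\varphi({\bf x}-{\bf r})-\varphi({\bf x})].
\end{align}
The smearing function $\varphi$ is bounded, radial and normalised, and vanishes beyond a radius $\sigma$ of the order of the Compton wavelength. We define its cut-off by $k_\varphi=(4/\pi)\int_0^\infty dk\,\tilde\varphi(k)^2$, which for a Lorentzian is the usual one. Compact support makes the Coulomb energy of two charges at distance $x>2\sigma$ exactly that of point charges. A Lorentzian would give the relative correction $-e^{-k_\varphi x}(1+k_\varphi x/2)$, which decays on the Compton scale.

The polarisation ${\bf P}={\bf P}_\Lo+{\bf P}_\T$ obeys $\nabla\cdot{\bf P}=-\rho$. Hence ${\bf P}_\Lo=\nabla\Phi$, where $\Phi$ is the Coulomb potential. By a {\em gauge} we mean any choice of a real, square-integrable, transverse field ${\bf P}_\T({\bf x};{\bf r})$. This includes every gauge of Refs.~\cite{Vukics,Griesser,CWS} that has a finite self-energy. Transforming the Coulomb gauge Hamiltonian by $\exp[-i\sum_n({\bf P}_{\T n},{\bf A}_\T)]$ gives \cite{Griesser,CWS}
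\begin{align}
H={}&\sum_n\frac{[{\bf p}_n-q{\bf A}_{\T\varphi}({\bf R}_n+{\bf r}_n)+{\bf Z}_n]^2}{2m_e}+H_{\rm ph}\nonumber\\
&+\sum_n\left[U_{{\rm C}n}+\delta U_n+({\bf P}_{\T n},{\bm\Pi})\right]+\sum_{n<n'}U_{nn'}.\label{ham}
\end{align}
Here ${\bf A}_{\T\varphi}=\varphi*{\bf A}_\T$, ${\bf Z}_n=\nabla_{{\bf r}_n}({\bf P}_{\T n},{\bf A}_\T)$, $U_{{\rm C}n}$ is the atomic Coulomb energy, and $H_{\rm ph}$ is the normally ordered photonic Hamiltonian. The self-energy and the direct interaction are
\begin{align}
\delta U_n&=\tfrac12\|{\bf P}_{\T n}\|^2,\\
U_{nn'}&=({\bf P}_n,{\bf P}_{n'})=U_{{\rm C}nn'}+({\bf P}_{\T n},{\bf P}_{\T n'}),\label{direct}
\end{align}
where $U_{{\rm C}nn'}$ is the inter-atomic Coulomb energy. The cut-off $k_\varphi$ is held fixed throughout, and only the gauge is varied.

\subsection{The cell gauge}

We enclose the charges of one atom strictly within a sphere of radius $b$, which we call its cell. The rest of this section applies to any neutral charge distribution so enclosed. In terms of real orthonormal spherical harmonics, the potential for $x\geq b$ is
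\begin{align}
\Phi=\sum_{lm}\frac{Q_{lm}Y_{lm}(\hat{\bf x})}{(2l+1)x^{l+1}},\quad Q_{lm}=\int d^3x\,\rho\,x^lY_{lm}.
\end{align}
All sums over $l$ start at $l=1$. We define
\begin{align}\label{tlm}
{\bf t}_{lm}=\frac{1}{2l+1}\begin{cases}\dfrac{l+1}{l\,b^{2l+1}}\nabla(x^lY_{lm}),&x<b,\\[2mm]-\nabla(x^{-l-1}Y_{lm}),&x>b.\end{cases}
\end{align}
Both pieces are gradients of harmonic functions. At $x=b$ both have the normal component $(l+1)Y_{lm}/[(2l+1)b^{l+2}]$, so ${\bf t}_{lm}$ is transverse.

Let ${\bf V}$ be any square-integrable transverse field, with flux moments $f_{lm}=\oint_{x=b}dS\,Y_{lm}\hat{\bf x}\cdot{\bf V}$. The divergence theorem inside and outside the cell gives
\begin{align}
({\bf t}_{lm},{\bf V})_{\rm in}&=\frac{(l+1)f_{lm}}{l(2l+1)b^{l+1}},\nonumber\\
({\bf t}_{lm},{\bf V})_{\rm out}&=\frac{f_{lm}}{(2l+1)b^{l+1}}.
\end{align}
The exterior thus carries a fixed fraction of the overlap, whatever the field ${\bf V}$:
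\begin{align}\label{fraction}
({\bf t}_{lm},{\bf V})_{\rm out}=\nu_l\,({\bf t}_{lm},{\bf V}),\qquad\nu_l=\frac{l}{2l+1}.
\end{align}
Taking ${\bf V}={\bf t}_{l'm'}$ shows that the ${\bf t}_{lm}$ are orthogonal, with
\begin{align}
c_l:=\|{\bf t}_{lm}\|^2=\frac{l+1}{l(2l+1)b^{2l+1}}.
\end{align}

We define the {\em cell gauge} by
\begin{align}\label{cell}
{\bf P}^b_\T=\sum_{lm}Q_{lm}{\bf t}_{lm},\qquad\delta U_b=\frac12\sum_{lm}c_lQ_{lm}^2.
\end{align}
In the notation of Ref.~\cite{CWS} this is ${\bf g}_\T({\bf x},{\bf x}')=-\sum_{lm}{\bf t}_{lm}({\bf x})x'^lY_{lm}(\hat{\bf x}')$ for $x'<b$. Outside the cell ${\bf P}_\Lo=-{\bf P}^b_\T$, so the total polarisation vanishes there identically.

\subsection{Exact trade-off}

We measure the delocalisation of an arbitrary gauge by the polarisation energy outside the cell,
\begin{align}
\Lambda=\frac12\int_{x>b}d^3x\,{\bf P}({\bf x})^2.
\end{align}
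Any transverse polarisation can be written ${\bf P}_\T=\sum_{lm}\beta_{lm}{\bf t}_{lm}+{\bf W}$, with ${\bf W}$ transverse and orthogonal to every ${\bf t}_{lm}$. By Eq.~(\ref{fraction}) these fields are also mutually orthogonal on the exterior alone. Therefore
\begin{align}
2\,\delta U&=\sum_{lm}c_l\beta_{lm}^2+\|{\bf W}\|^2,\label{dUbeta}\\
2\Lambda&=\sum_{lm}\nu_lc_l(Q_{lm}-\beta_{lm})^2+\|{\bf W}\|^2_{\rm out}.\label{Lbeta}
\end{align}
Minimising over each $\beta_{lm}$ gives, for every $\lambda\geq0$,
\begin{align}\label{pareto}
\delta U+\lambda\Lambda\geq\frac12\sum_{lm}\eta_lc_lQ_{lm}^2,\qquad\eta_l=\frac{\lambda\nu_l}{1+\lambda\nu_l}.
\end{align}
Equality holds if and only if ${\bf P}_\T=\sum_{lm}\eta_lQ_{lm}{\bf t}_{lm}$. As $\lambda$ goes from $0$ to $\infty$, this family passes continuously from the Coulomb gauge to the cell gauge. {\em Each member has the least self-energy of all gauges that are at least as localised, at every charge configuration within the cell.}

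Since $\nu_l\geq1/3$, Eqs.~(\ref{dUbeta}) and (\ref{Lbeta}) and the triangle inequality also give the simpler relation
\begin{align}\label{tradeoff}
\sqrt{\delta U}+\sqrt{3\Lambda}\;\geq\;\sqrt{\delta U_b}\;\geq\;\frac{|{\bf d}|}{\sqrt{4\pi b^3}}.
\end{align}
The last step keeps only $l=1$ and uses $\sum_mQ_{1m}^2=3d^2/4\pi$. For a pure dipole both inequalities are equalities along the whole optimal family.

\subsubsection*{Discussion}

The trade-off found in Ref.~\cite{CWS} therefore has a part that no gauge can remove, and Eq.~(\ref{pareto}) gives that part exactly. The optimal family resembles the one-parameter interpolation between the Coulomb and multipolar gauges \cite{StokesRMP}, but it has a different endpoint and a different weight for each multipole.

The underlying electrostatics is classical. The energy $\delta U_b$ is the Kirkwood--Onsager reaction-field energy \cite{Kirkwood,Onsager} for zero exterior permittivity, and the case $\Lambda=0$ is Kelvin's minimum energy principle. Confining fields to cells by a Neumann condition is also standard for Coulomb gases \cite{Serfaty}. Here the cell is not a physical boundary. It only specifies a gauge.

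\section{Single atom cell gauge Hamiltonian}\label{sec:single}

\subsection{Electric dipole approximation}

Adding a longitudinal field to Eq.~(\ref{tlm}) shows that ${\bf t}_{lm}$ is the transverse part of a field supported in the cell (Appendix~\ref{app:field}). For $l=1$ that field is uniform. The dipolar cell gauge is thus a regularised dipole gauge, ${\bf P}_\T={\bf d}\cdot\delta^\T_F$, with
\begin{align}\label{eda}
F(k)=\frac{3j_1(kb)}{kb},\qquad\delta U=\frac{d^2}{4\pi b^3},
\end{align}
where $j_l$ is a spherical Bessel function. Modes with $kb\ll1$ couple through ${\bf d}\cdot{\bm\Pi}$, because $F=1+O(k^2b^2)$. Modes with $kb\gg1$ keep their Coulomb gauge coupling, as in Refs.~\cite{Vukics,Griesser}. We retain these modes, since they are needed for the Lamb shift \cite{CWS}.

\subsection{Beyond the EDA}

For hydrogen $Q_{lm}=qr^lY_{lm}(\hat{\bf r})$, by the mean value property of harmonic functions. Equation~(\ref{cell}) then sums to
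\begin{align}
\delta U_b(r)&=\frac{\alpha}{2b}\sum_l\frac{l+1}{l}\left(\frac rb\right)^{2l}\nonumber\\
&=\frac{\alpha}{2b}\left[\frac{r^2}{b^2-r^2}-\ln\left(1-\frac{r^2}{b^2}\right)\right],\label{closed}
\end{align}
and $(l+1)/l\leq2$ implies
\begin{align}\label{sandwich}
\frac{d^2}{4\pi b^3}\leq\delta U_b(r)\leq\frac{d^2}{4\pi b^3}\,\frac{1}{1-r^2/b^2}.
\end{align}

A quantum gauge must be defined for all ${\bf r}$. We fix $r_*<b-\sigma$ and set ${\bf P}_\T({\bf x};{\bf r})={\bf P}^b_\T({\bf x};r_*\hat{\bf r})$ for $r>r_*$. This involves no approximation. The Hamiltonian~(\ref{ham}) is unitarily equivalent to the Coulomb gauge Hamiltonian with the full cut-off $k_\varphi$, so all level shifts are preserved.

For $r<r_*$ the coupling to the field is local. First, $({\bf P}_\T,{\bm\Pi})=({\bf P},{\bm\Pi})$ involves ${\bm\Pi}$ only within the cell. Second, with ${\bf e}_i$ a Cartesian unit vector,
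\begin{align}
qA_{\T\varphi,i}({\bf r})-Z_i&=({\bf j}_i,{\bf A}_\T),\nonumber\\
{\bf j}_i&=q\varphi({\bf x}-{\bf r}){\bf e}_i-\partial{\bf P}/\partial r_i.
\end{align}
The field ${\bf j}_i$ is divergence-free and supported in the cell. The overlap is unchanged by adding a gradient to ${\bf A}_\T$, so it depends only on the magnetic field in the cell.

We keep the standard Coulomb-bound atom as the unperturbed system. The interaction is then that of the Coulomb gauge, whose terms are weak in the usual sense \cite{CWS,Spohn}, plus five further terms:
\begin{gather}
V_1=\delta U,\qquad V_2=({\bf P}_\T,{\bm\Pi}),\qquad V_3=\frac{{\bf Z}^2}{2m_e},\nonumber\\
V_4=\frac{{\bf p}\cdot{\bf Z}+{\bf Z}\cdot{\bf p}}{2m_e},\qquad V_5=-\frac{q}{m_e}{\bf A}_{\T\varphi}({\bf r})\cdot{\bf Z}.
\end{gather}
We treat them as quadratic forms. Let $\varepsilon=a_0/b$ and $\gamma=(1-r_*^2/b^2)^{-1}$. We show in Appendix~\ref{app:field} that in every state of finite energy
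\begin{align}
\ev{V_1}&\leq\min\left\{\gamma\varepsilon^3\ev{r^2}/a_0^2,\;(\gamma-1)\varepsilon\right\}E_h,\label{b1}\\
|\ev{V_2}|&\leq2\sqrt{\ev{V_1}\ev{H_{\rm ph}}},\label{b2}\\
\ev{V_3}&\leq\gamma^3\left[\tfrac{12}{5}\alpha^2\varepsilon\ev{H_{\rm ph}}+\tfrac{9}{2\pi}\alpha\varepsilon^2E_h\right],\label{b3}\\
|\ev{V_4}|&\leq2\sqrt{\ev{V_3}\ev{{\bf p}^2/2m_e}},\label{b4}\\
|\ev{V_5}|&\leq\sqrt{\alpha k_\varphi/m_e}\,\Big[2\sqrt{\ev{V_3}\ev{H_{\rm ph}}}\nonumber\\
&\hspace{23mm}+\sqrt{3/2}\,(\gamma\varepsilon)^{3/2}E_h\Big].\label{b5}
\end{align}
For $\varepsilon\leq1$ and $k_\varphi\leq m_e$ it follows that
\begin{align}
|\ev{V_j}|\leq C_\gamma\sqrt\varepsilon\,\ev{{\bf p}^2/2m_e+H_{\rm ph}+E_h},
\end{align}
where $C_\gamma$ depends only on $\gamma$. {\em For $b\gg a_0$ and fixed $r_*/b$, every additional term is separately weak, uniformly up to a relativistic cut-off.} In the dipole gauge with such a cut-off, only the sum of the interaction terms is weak \cite{CWS}.

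\section{Two atom interactions}\label{sec:two}

Two cells do not overlap when $R\geq2b$. In the cell gauge, Eq.~(\ref{direct}) therefore gives
\begin{align}\label{zero}
U_{12}=0\quad\text{for}\quad R\geq2b,\quad r_1,r_2\leq r_*,
\end{align}
at all multipole orders. However, $U_{12}$ can also vanish because two overlapping polarisations are orthogonal. Section~\ref{sec:gauge} does not exclude a delocalised gauge that achieves Eq.~(\ref{zero}) at lower cost, so we now drop the requirement of localisation.

\subsection{Arbitrary gauges without direct interactions}

We fix $0<r<b-\sigma$. We assume only that both atoms are described in the same gauge, and that
\begin{align}\label{hyp}
\int d^3x\,{\bf P}({\bf x};{\bf r}_1)\cdot{\bf P}({\bf x}-{\bf R};{\bf r}_2)=0
\end{align}
whenever $R\geq2b$ and $r_1=r_2=r$. Let $\overline{\delta U}$ be the average of $\delta U$ over the direction of ${\bf r}$, which we may take to be finite. We define the multipole components
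\begin{align}
{\bf T}_{lm}({\bf x})=\frac{1}{qr^l}\oint d\Omega_{\bf r}\,Y_{lm}(\hat{\bf r})\,{\bf P}_\T({\bf x};{\bf r}),
\end{align}
and likewise ${\bf L}_{lm}$ from ${\bf P}_\Lo$. Bessel's inequality gives
\begin{align}\label{bessel}
\overline{\delta U}\geq\frac\alpha2\sum_lr^{2l}\sum_m\|{\bf T}_{lm}\|^2.
\end{align}
The plane-wave expansion of $\tilde{\bf P}_\Lo=iq{\bf k}\,\tilde\varphi(k)(e^{-i{\bf k}\cdot{\bf r}}-1)/k^2$ yields
\begin{align}
\tilde{\bf L}_{lm}&=(-i)^{l-1}s_l(k)\,\hat{\bf k}\,Y_{lm}(\hat{\bf k}),\\
s_l(k)&=\frac{4\pi\tilde\varphi(k)j_l(kr)}{kr^l}=A_lk^{l-1}+O(k^{l+1}),
\end{align}
where $A_l=4\pi/(2l+1)!!$.

For fixed $l$ we consider the integrable matrix function
\begin{align}
M_{mm'}({\bf k})&=(\tilde{\bf L}_{lm}+\tilde{\bf T}_{lm})^*\cdot(\tilde{\bf L}_{lm'}+\tilde{\bf T}_{lm'})\nonumber\\
&=s_l^2\,Y_{lm}Y_{lm'}+\tilde{\bf T}^*_{lm}\cdot\tilde{\bf T}_{lm'}.\label{M}
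\end{align}
Projecting Eq.~(\ref{hyp}) onto $Y_{lm}(\hat{\bf r}_1)Y_{lm'}(\hat{\bf r}_2)$ shows that $M$ is, almost everywhere, the Fourier transform of a continuous function supported in $R\leq2b$. We identify $M$ with this transform. Then $M$ is smooth, including at ${\bf k}={\bf 0}$. Its angular integral is a superposition of the functions $j_0(kR)$ with $R\leq2b$, and so is even, entire and of exponential type at most $2b$. The function $s_l^2$ has the same three properties, because $r+\sigma<b$. Hence so does
\begin{align}
w_l(k)&:=k^2\oint d\Omega_{\bf k}\sum_m|\tilde{\bf T}_{lm}|^2\nonumber\\
&=k^2\left[\oint d\Omega_{\bf k}\,{\rm tr}\,M-(2l+1)s_l^2\right].\label{wl}
\end{align}
This function is non-negative for real $k$, and
\begin{align}\label{wnorm}
\int_{-\infty}^\infty dk\,w_l(k)=16\pi^3\sum_m\|{\bf T}_{lm}\|^2.
\end{align}

If such a function behaves as $Ck^{2l}$ near $k=0$, then (Appendix~\ref{app:extremal})
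\begin{align}\label{turan}
\int_{-\infty}^\infty dk\,w_l(k)\geq\frac{\pi[(2l+1)!!]^2}{(2l+1)b^{2l+1}}\,C.
\end{align}
Combining Eqs.~(\ref{wnorm}) and (\ref{turan}), we see that
\begin{align}\label{target}
C\geq\frac{(l+1)(2l+1)}{l}A_l^2\;\Rightarrow\;\sum_m\|{\bf T}_{lm}\|^2\geq\frac{l+1}{l\,b^{2l+1}}.
\end{align}
It remains to establish this behaviour of $w_l$. The first term in Eq.~(\ref{M}) is not smooth at the origin, and the transverse term must compensate for it.

\subsubsection{Dipole order}

For $l=1$ we take $Y_{1m}=\sqrt{3/4\pi}\,\hat k_m$ with $m=x,y,z$. Equation~(\ref{M}) and continuity give $M_{mm}({\bf k})\geq3s_1^2\hat k_m^2/4\pi$ for all ${\bf k}\neq{\bf 0}$. Letting ${\bf k}\to{\bf 0}$ along the $m$th axis gives $M_{mm}({\bf 0})\geq3A_1^2/4\pi$ for each $m$. By Eq.~(\ref{wl}), $w_1=Ck^2+O(k^4)$ with
\begin{align}
C=4\pi\,{\rm tr}\,M({\bf 0})-3A_1^2\geq6A_1^2.
\end{align}
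This is the condition in Eq.~(\ref{target}). By Eq.~(\ref{bessel}), {\em every gauge satisfying Eq.~(\ref{hyp}) obeys}
\begin{align}\label{main1}
\overline{\delta U}\geq\frac{d^2}{4\pi b^3}.
\end{align}
We have not assumed symmetry, localisation or the EDA. The bound also holds within the EDA, because the proof uses only the $l=1$ part of Eq.~(\ref{hyp}), whose Coulomb term is exactly the dipole-dipole interaction. There it is attained by Eq.~(\ref{eda}).

\subsubsection{All multipole orders}

We call a gauge isotropic if ${\bf P}_\T(O{\bf x};O{\bf r})=O{\bf P}_\T({\bf x};{\bf r})$ for every rotation $O$. The Coulomb gauge, the cell gauge and all multipolar gauges with radial form factors are isotropic. For such a gauge $\delta U=\overline{\delta U}$, and on each sphere of fixed $k$ the $\tilde{\bf T}_{lm}$ are tangent fields that transform like the $Y_{lm}$. They are therefore combinations of the two tangential vector spherical harmonics,
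\begin{align}
\tilde{\bf T}_{lm}=u_l(k)\nabla_\Omega Y_{lm}+v_l(k)\,\hat{\bf k}\times\nabla_\Omega Y_{lm},
\end{align}
where $\nabla_\Omega$ is the gradient on the unit sphere. These two real vectors are orthogonal and of equal length. Thus $|\tilde{\bf T}_{lm}|^2=h_l|\nabla_\Omega Y_{lm}|^2$ with $h_l=|u_l|^2+|v_l|^2$, and
\begin{align}\label{wiso}
w_l=l(l+1)(2l+1)k^2h_l.
\end{align}

With $z=\hat k_z$ and $P_l$ the Legendre polynomial, the element of $M$ belonging to the axially symmetric harmonic is
\begin{align}
M_{00}=\frac{2l+1}{4\pi}\left[s_l^2P_l(z)^2+h_l(1-z^2)P_l'(z)^2\right].
\end{align}
This is a polynomial in $z$ of degree at most $2l$. Its $z^{2l}$ coefficient, and hence its projection onto $P_{2l}(z)$, is a non-zero constant times $s_l^2-l^2h_l$. But $M_{00}$ is smooth, and its Taylor terms of degree less than $2l$ in ${\bf k}$ have no projection onto $P_{2l}$. It follows that
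\begin{align}
l^2h_l=s_l^2+O(k^{2l})=A_l^2k^{2l-2}+O(k^{2l}).
\end{align}
By Eq.~(\ref{wiso}), $w_l$ satisfies the condition in Eq.~(\ref{target}), with equality, for every $l$. Equation~(\ref{bessel}) then reproduces the series in Eq.~(\ref{closed}). {\em Every isotropic gauge satisfying Eq.~(\ref{hyp}) obeys}
\begin{align}\label{main2}
\delta U({\bf r})\geq\frac{\alpha}{2b}\left[\frac{r^2}{b^2-r^2}-\ln\left(1-\frac{r^2}{b^2}\right)\right],
\end{align}
{\em and the cell gauge attains equality.}

\subsubsection*{Discussion}

In the EDA, a Lorentzian with cut-off $k_F$ gives $\delta U=k_F^3d^2/24\pi$ \cite{Vukics}. For parallel dipoles perpendicular to ${\bf R}$, its direct interaction is a fraction $\mu^3e^{-\mu}/2$ of the bare Coulomb one, where $\mu=k_FR$ \cite{CWS}. For a cell with $b=R/2$, Eq.~(\ref{eda}) gives
\begin{align}
\frac{\delta U_{\rm Lorentzian}}{\delta U_{\rm cell}}=\frac{\mu^3}{48}.
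\end{align}
At the threshold $\mu=10$ used in Ref.~\cite{CWS}, the Lorentzian self-energy is $20.8$ times larger, and $2.3\%$ of the direct interaction remains. At equal self-energy, $\mu\approx3.63$, the Lorentzian leaves $63\%$. The cell gauge leaves none in either case. The largest self-energy regarded as weak in Refs.~\cite{Vukics,CWS} is that for $k_F=1/(2a_0)$. At this self-energy the cell gauge reduces the required separation from $20a_0$ to $7.3a_0$ within the EDA.

The advantage persists beyond the EDA. The exact Lorentzian self-energy is $\alpha[k_F^2r/2-k_F+(1-e^{-k_Fr})/r]$ \cite{CWS}. For $k_F=1/(2a_0)$ its $1s$ expectation value is $0.0475E_h$. At the corresponding separation $R=20a_0$, the cell gauge with $b=10a_0$ and $r_*=b/\sqrt2$ has $\ev{\delta U}\leq0.006E_h$ by Eq.~(\ref{b1}). A direct interaction survives only if an electron lies beyond $r_*$, which has probability below $10^{-4}$ for each $1s$ atom. Some restriction of this kind is needed for a weak self-energy, since the bound~(\ref{main2}) grows rapidly as $r$ approaches $b$.

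We have not shown that an anisotropic and delocalised gauge cannot lower the terms with $l\geq2$. By Eqs.~(\ref{sandwich}) and (\ref{main1}), its mean self-energy would still be at least $(1-r^2/b^2)\,\delta U_b$.

\section{Many atom interactions}\label{sec:many}

\subsection{Fixed arrangements}

We now consider $N$ atoms in the EDA and relax the remaining assumptions. The direct interactions need not vanish. Each atom may have its own gauge ${\bf P}_{\T n}=\sum_id_{ni}{\bf T}_{ni}$, chosen with knowledge of all the positions. Collecting the dipoles into a $3N$-component vector $D$, we define symmetric matrices $K$, $J$ and $S$ by
\begin{gather}
\sum_n\delta U_n=\tfrac12D\cdot KD,\qquad\sum_{n<n'}U_{nn'}=\tfrac12D\cdot JD,\nonumber\\
\sum_{n<n'}U_{{\rm C}nn'}=\tfrac12D\cdot SD.
\end{gather}
The matrix $K$ is block diagonal, while $J$ and $S$ have zero diagonal blocks. For $n\neq n'$ and ${\bf x}={\bf R}_n-{\bf R}_{n'}$,
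\begin{align}
S_{nn'}=\frac{I-3\hat{\bf x}\otimes\hat{\bf x}}{4\pi x^3}.
\end{align}
By Eq.~(\ref{direct}), $G=K+J-S$ is the Gram matrix of the fields ${\bf T}_{ni}$, so
\begin{align}\label{gram}
K+J\geq S.
\end{align}
Conversely, any pair $(K,J)$ of this block form that obeys Eq.~(\ref{gram}) occurs in some gauge, generally a delocalised one. It suffices to apply $G^{1/2}$ to $3N$ orthonormal transverse fields.

The largest eigenvalues therefore satisfy $K_{\max}+J_{\max}\geq S_{\max}$, and equality is attained by
\begin{align}\label{family}
K=tS_{\max}I,\qquad J=(1-t)S,\qquad0\leq t\leq1.
\end{align}
For two atoms $S_{\max}=1/(2\pi R^3)$. Thus even a gauge tailored to remove $U_{12}$ for one fixed ${\bf R}$ has $\delta U\geq d^2/(4\pi R^3)$ for some atom and orientation. This is one eighth of the value in Eq.~(\ref{eda}) with $b=R/2$.

\subsection{Dicke criticality}

Let the atoms occupy any distinct points in a cube of volume $N/\varrho$, and let $\bar\kappa={\rm tr}K/3N$ be their mean self-energy coefficient. We evaluate Eq.~(\ref{gram}) on the unit vector $\xi$ with components $\xi_n=\hat{\bf k}\,e^{i{\bf k}\cdot{\bf R}_n}/\sqrt N$ and average over $\hat{\bf k}$. The average of $\xi^\dagger K\xi$ is $\bar\kappa$, and $\xi^\dagger J\xi\leq J_{\max}$. The average of $[1-3(\hat{\bf k}\cdot\hat{\bf x})^2]e^{i{\bf k}\cdot{\bf x}}$ is $2j_2(kx)$. Hence, for every $k>0$,
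\begin{align}\label{j2sum}
\bar\kappa+J_{\max}\geq\frac1N\sum_{n\neq n'}\frac{j_2(kR_{nn'})}{2\pi R_{nn'}^3},
\end{align}
where $R_{nn'}=|{\bf R}_n-{\bf R}_{n'}|$. In Appendix~\ref{app:sum} we average over $k$ and bound the sum independently of the positions. The result is that {\em for any arrangements of density $\varrho$ and any gauges,}
\begin{align}\label{main3}
\liminf_{N\to\infty}\,(\bar\kappa+J_{\max})\geq\frac{2\varrho}{3}.
\end{align}

Consider identical emitters with an $s$ ground state and an $s\to p$ transition of frequency $\omega_0$ and moment $d_0$. The Dicke parameter is $\tau=2\varrho d_0^2/\omega_0$, with critical value $\tau=1$ \cite{CWS}. In the limit of large $N$, Eq.~(\ref{main3}) reads
\begin{align}\label{dicke}
\frac{2d_0^2}{\omega_0}(\bar\kappa+J_{\max})\geq\frac23\,\tau.
\end{align}
In the bare ground state $\ev{d_id_j}=\delta_{ij}\ev{d_z^2}$ and $\ev{d_z^2}\geq d_0^2$. In any gauge without direct interactions, the mean self-energy per emitter therefore satisfies
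\begin{align}
\ev{\delta U}=\tfrac32\bar\kappa\ev{d_z^2}\geq\tfrac12\tau\omega_0.
\end{align}

\subsubsection*{Discussion}

At criticality, removing the direct interactions costs at least half the transition energy per emitter. This holds for engineered emitters as well as for natural atoms, however dilute the sample. It does not forbid a phase transition. It shows that in free space no gauge yields the critical Dicke model with both the self-energy and the direct interaction as small corrections.

Vukics {\em et al.} reached an order-of-magnitude version of this conclusion for hydrogen-like atoms and a Lorentzian form factor \cite{Vukics}. The quantity $2\tau/3$ is also the depolarisation shift that Grie{\ss}er {\em et al.} found for a uniform gas, using mean-field theory and radial form factors \cite{Griesser}. Equation~(\ref{dicke}) establishes it as a lower bound on the sum of the two terms, for every gauge and arrangement.

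The constant $2/3$ cannot be increased by more than a factor $3\sqrt2/\pi\approx1.35$. Indeed, close-packed cells have $J=0$, $\bar\kappa=1/(2\pi b^3)$ and $\varrho=1/(4\sqrt2\,b^3)$. The constant is exactly sharp if the body-centred cubic Coulomb crystal is harmonically stable, as numerical lattice sums indicate \cite{Clark,Carr}. The dynamical matrix of that crystal is proportional to $\varrho/3+S({\bf k})$, where $S({\bf k})$ is the traceless lattice Fourier transform of $S$. Stability means $S({\bf k})\geq-\varrho/3$, which forces $S({\bf k})\leq2\varrho/3$. Every finite block of the lattice then has $S_{\max}\leq2\varrho/3$, and the gauges in Eq.~(\ref{family}) saturate Eq.~(\ref{main3}).

\section{Conclusions}

We have determined the trade-off between polarisation self-energy and localisation over all gauges of nrQED. Its localised endpoint, the cell gauge, has no direct interaction between atoms contained in disjoint cells. It is compatible with a relativistic cut-off, and for cells large compared with the atom each of its additional interaction terms is weak.

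At dipole order, no gauge removes the direct interaction at all separations beyond $2b$ with a smaller mean self-energy. Among isotropic gauges the same holds at all multipole orders. At the separations where the Lorentzian multipolar gauge suppresses direct interactions, most of its self-energy is therefore avoidable. The unavoidable part is of order $d^2/R^3$, and at Dicke criticality it is comparable to the transition energy.

\appendix

\section{Bounds on the interaction terms}\label{app:field}

Let $\chi$ be the continuous function equal to $x^lY_{lm}/b^{2l+1}$ inside the cell and to $Y_{lm}/x^{l+1}$ outside. By Eq.~(\ref{tlm}), ${\bf t}_{lm}+\nabla\chi/(2l+1)$ equals $\nabla(x^lY_{lm})/(l\,b^{2l+1})$ inside the cell and vanishes outside. Its interior components are homogeneous harmonic polynomials of degree $l-1$. Using $\int_0^bdx\,x^{l+1}j_{l-1}(kx)=b^{l+1}j_l(kb)/k$ and taking the transverse part gives
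\begin{align}
\tilde{\bf t}_{lm}=4\pi(-i)^{l-1}\frac{j_l(kb)}{l\,b^lk}\nabla_\Omega Y_{lm}(\hat{\bf k}).
\end{align}
We define $I_s[{\bf f}]=(2\pi)^{-3}\int d^3k\,k^{-s}|\tilde{\bf f}|^2$. The ${\bf t}_{lm}$ are orthogonal with respect to each $I_s$. For $s=0,1,2$ the integrals $\int_0^\infty du\,u^{-s}j_l(u)^2$ are, respectively,
\begin{align*}
\frac{\pi}{2(2l+1)},\quad\frac{1}{2l(l+1)},\quad\frac{\pi}{(2l-1)(2l+1)(2l+3)}.
\end{align*}
The ratios of the second and third to the first are largest at $l=1$. Every combination ${\bf f}$ of the ${\bf t}_{lm}$ therefore obeys
\begin{align}\label{Ibounds}
I_1[{\bf f}]\leq\frac{3b}{2\pi}I_0[{\bf f}],\qquad I_2[{\bf f}]\leq\frac{2b^2}{5}I_0[{\bf f}].
\end{align}

We have $Z_i=({\bf z}_i,{\bf A}_\T)$ with ${\bf z}_i=\partial{\bf P}_\T/\partial r_i$. Since $\sum_m|\nabla(r^lY_{lm})|^2=l(2l+1)^2r^{2l-2}/4\pi$, for $r<r_*$
\begin{align}\label{zbound}
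\sum_iI_0[{\bf z}_i]=\frac{\alpha}{b^3}\sum_l(l+1)(2l+1)\left(\frac rb\right)^{2l-2}\leq\frac{6\alpha\gamma^3}{b^3},
\end{align}
where we used $2l+1\leq3l$. The bound also holds for $r>r_*$, where ${\bf r}\mapsto r_*\hat{\bf r}$ is a contraction.

For real transverse ${\bf f}$ we write $({\bf f},{\bf A}_\T)=a[{\bf f}]+a[{\bf f}]^\dagger$, where $a[{\bf f}]$ is the annihilation part. The mode expansion and the Cauchy--Schwarz inequality give the standard estimates \cite{Spohn}
\begin{align}\label{standard}
a[{\bf f}]^\dagger a[{\bf f}]\leq\tfrac12I_2[{\bf f}]H_{\rm ph},\qquad[a[{\bf f}],a[{\bf f}]^\dagger]=\tfrac12I_1[{\bf f}].
\end{align}
Since $(a+a^\dagger)^2\leq2(a^\dagger a+aa^\dagger)$, it follows that
\begin{align}\label{Asq}
({\bf f},{\bf A}_\T)^2\leq2I_2[{\bf f}]H_{\rm ph}+I_1[{\bf f}].
\end{align}
The annihilation part of $({\bf f},{\bm\Pi})$ obeys the first estimate in Eq.~(\ref{standard}) with $I_0$ in place of $I_2$. We apply these estimates at fixed ${\bf r}$ and then integrate over ${\bf r}$.

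Equation~(\ref{b1}) follows from Eq.~(\ref{sandwich}) evaluated at $\min(r,r_*)$. Equation~(\ref{b2}) follows from the estimate for ${\bm\Pi}$, because $I_0[{\bf P}_\T]/2=V_1$. Equations~(\ref{Ibounds}), (\ref{zbound}) and (\ref{Asq}) give
\begin{align}
{\bf Z}^2\leq\frac{6\alpha\gamma^3}{b^3}\left[\frac{4b^2}{5}H_{\rm ph}+\frac{3b}{2\pi}\right],
\end{align}
which is Eq.~(\ref{b3}). Equation~(\ref{b4}) is the Cauchy--Schwarz inequality.

For $V_5$, let ${\bf f}_i$ be the transverse part of $q\varphi({\bf x}-{\bf r}){\bf e}_i$, so that $\sum_iI_2[{\bf f}_i]=\alpha k_\varphi$. With $a_i=a[{\bf f}_i]$,
\begin{align}
q{\bf A}_{\T\varphi}\cdot{\bf Z}=\sum_i\left(a_i^\dagger Z_i+Z_ia_i+[a_i,Z_i]\right).
\end{align}
The first two terms together have an expectation value of magnitude at most $2[\tfrac12\alpha k_\varphi\ev{H_{\rm ph}}\ev{{\bf Z}^2}]^{1/2}$. The commutators contribute at most
\begin{align}
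\frac12\sum_i\sqrt{I_2[{\bf f}_i]I_0[{\bf z}_i]}\leq\frac12\sqrt{\frac{6\alpha^2\gamma^3k_\varphi}{b^3}}.
\end{align}
Dividing by $m_e$ and using $\alpha/(m_eb^3)=\varepsilon^3E_h^2$ gives Eq.~(\ref{b5}).

\section{The extremal inequality}\label{app:extremal}

Equation~(\ref{turan}) is the radial form of the known solution of Tur\'an's problem for a ball in $2l+1$ dimensions \cite{Siegel,Gorbachev,KR}. We include a short proof.

We use the Fej\'er--Riesz--Akhiezer factorisation together with the Paley--Wiener theorem \cite{BoasKac,Boas}. If $w$ is entire of exponential type at most $2b$, and is non-negative and integrable on the real line, then for real $k$
\begin{align}
w(k)=\left|\int_{-b}^bdt\,u(t)e^{-ikt}\right|^2
\end{align}
with $u$ square-integrable. Suppose that $w=Ck^{2l}+O(k^{2l+1})$. Then the moments of $u$ of order less than $l$ vanish, and $|\int dt\,t^lu|=l!\sqrt C$. The leading coefficient of $P_l$ is $(2l-1)!!/l!$, so
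\begin{align}
\left|\int_{-b}^bdt\,u(t)P_l(t/b)\right|=\frac{(2l-1)!!\sqrt C}{b^l}.
\end{align}
Since $\int_{-b}^bdt\,P_l(t/b)^2=2b/(2l+1)$, the Cauchy--Schwarz inequality gives
\begin{align}
\int dk\,w=2\pi\int dt\,|u|^2\geq\frac{\pi(2l+1)[(2l-1)!!]^2C}{b^{2l+1}},
\end{align}
which is Eq.~(\ref{turan}).

\section{The many atom sum}\label{app:sum}

We fix a length $\zeta$ and average Eq.~(\ref{j2sum}) over $k>0$ with probability density proportional to $k^4e^{-k^2\zeta^2/4}$. The average of $j_2(kx)$ is $(2x^2/3\zeta^2)e^{-x^2/\zeta^2}$. Thus
\begin{align}
\bar\kappa+J_{\max}\geq\frac1N\sum_{n\neq n'}y(R_{nn'}),\qquad y(x)=\frac{e^{-x^2/\zeta^2}}{3\pi\zeta^2x}.
\end{align}
The Gaussian integral representation of $1/x$ gives
\begin{align}
y(x)&=\frac23\int_0^\infty\frac{dt}{(1+t^2)^{3/2}}\,g_t(x),\\
g_t(x)&=\left(\frac{1+t^2}{\pi\zeta^2}\right)^{3/2}e^{-(1+t^2)x^2/\zeta^2}.
\end{align}
Each $g_t$ is the self-convolution of a normalised Gaussian $\psi_t$, so
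\begin{align}\label{square}
\sum_{n,n'}g_t(R_{nn'})=\int d^3x\Big[\sum_n\psi_t({\bf x}-{\bf R}_n)\Big]^2.
\end{align}
We enlarge the cube by a margin $N^{1/6}\zeta$ on every side. At fixed $t$ and $\zeta$ its volume is then $(N/\varrho)[1+o(1)]$. The integral of $\sum_n\psi_t({\bf x}-{\bf R}_n)$ over it is $N[1-o(1)]$, uniformly in the positions. By the Cauchy--Schwarz inequality, Eq.~(\ref{square}) is at least $N\varrho[1-o(1)]$. Removing the diagonal terms and using $g_t\geq0$, we obtain
\begin{align}
\liminf_{N\to\infty}\frac1N\sum_{n\neq n'}g_t(R_{nn'})\geq\max\{0,\varrho-g_t(0)\}.
\end{align}
Fatou's lemma now gives
\begin{align}
\liminf_{N\to\infty}(\bar\kappa+J_{\max})\geq\frac23\int_0^\infty dt\,\frac{\max\{0,\varrho-g_t(0)\}}{(1+t^2)^{3/2}}.
\end{align}
The left-hand side does not depend on $\zeta$. As $\zeta\to\infty$, $g_t(0)$ decreases to zero. Monotone convergence and $\int_0^\infty dt\,(1+t^2)^{-3/2}=1$ then give Eq.~(\ref{main3}).

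\end{document}
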